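\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\MIE}{\mathrm{MIE}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\title{Long-range measurement-induced entanglement\\ in non-negative gapped ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a quantum state on a lattice whose amplitudes are non-negative in a product basis, and measure in that basis all the sites outside two distant regions. Lin, Ye, Zou, Sang and Hsieh proposed that the entanglement left between the regions decays at least as fast as the correlations of the state. We disprove this in dimension two. Our state has exponentially decaying mutual information and is the unique gapped ground state of a Hamiltonian with exponentially decaying interactions, yet every outcome of the measurement leaves the two regions maximally entangled. It has no gapped stoquastic parent Hamiltonian. In the opposite direction, we show in every dimension that the amplitude ratios of a non-negative state with zero correlation length are approximately local at most sites. This is an averaged form of a conjecture of Hastings.
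\end{abstract}

\section{Introduction}

Measurements can entangle two regions which were uncorrelated beforehand. The usual mechanism, entanglement swapping, relies on cancellations between amplitudes, and it has been expected that little of it survives when no amplitude is negative. For instance, Lin, Ye, Zou, Sang and Hsieh \cite{Lin} proved that non-negative stabilizer states satisfy
\[
\MIE(A:C)\ \le\ I(A:C).
\]
On the left is the mean entanglement between $A$ and $C$ once all the other sites have been measured. On the right is their mutual information before the measurement. These authors proposed, as a general principle, that the left side decays no more slowly than the correlations in any non-negative state. Earlier, Hastings \cite{Has} had shown that a one-dimensional non-negative state with zero correlation length is a \emph{coherent Gibbs state}: its amplitudes are the Boltzmann weights of an approximately local classical energy. He conjectured the same in higher dimensions. We give a counterexample to the proposal and prove an averaged form of the conjecture. For the role of such locality properties in area laws and in neural network representations, see Aizenman and Warzel \cite{AW} and Yang, Soleimanifar, Bergamaschi and Preskill \cite{Yang}.

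\medskip
Here is the setting. The lattice $\Lambda$ is a finite discrete torus, with its $\ell^\infty$ distance $\mathrm{dist}$ and closed balls $B(i,r)$. Each site carries a finite alphabet, and a \emph{state} is a unit vector $\psi$ in the $\ell^2$ space of configurations. Our states are \emph{non-negative}, so that $\psi=\sqrt\mu$ for a probability $\mu$. For $B\subset\Lambda$, write $\mu_B$ for the marginal of $\mu$ and $\rho_B$ for the reduced density matrix of $\psi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
0\ \le\ \rho_B(x,y)\ \le\ \sqrt{\mu_B(x)\mu_B(y)},\qquad \rho_B(x,x)=\mu_B(x).
\end{equation}
The letter $S$ denotes von Neumann or Shannon entropy, and $I(A:C):=S(\rho_A)+S(\rho_C)-S(\rho_{A\cup C})$. Classical mutual information is written with a semicolon.

Given disjoint sets $A$ and $C$, measure the configuration outside $A\cup C$. This leaves a pure state on $A\cup C$. The \emph{measurement-induced entanglement} $\MIE(A:C)$ is the entropy of its restriction to $A$, averaged over the outcomes.

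To quantify the locality of the amplitudes, let $A\subset B$. Let $\Pi_{A,B}$ be the projector, supported in $B$, which reads the configuration $y$ on $B\setminus A$ and projects the sites of $A$ on the vector $\sqrt{\mu(x_A=\cdot\mid y)}$ (or on $0$ if $y$ has probability zero). With $x$ distributed according to $\mu$, put
\begin{equation}\label{delta}
\delta(A,B)\ :=\ 1-\la\psi,\Pi_{A,B}\psi\ra\ =\ 1-\EE\Big[\Big(\sum_{a}\sqrt{\mu(a\mid x_{A^c})\,\mu(a\mid x_{B\setminus A})}\Big)^2\Big],
\end{equation}
where $a$ runs over the configurations of $A$. Thus $\delta(A,B)$ is small when the ratios of amplitudes under changes in $A$ can be read in $B$. It vanishes if $\mu$ is a finite-range Gibbs measure and $B$ contains all the sites interacting with $A$.

A Hamiltonian is \emph{$(J,\kappa)$-local} if it has the form
\[
H=\sum_{i\in\Lambda}\sum_{r\ge0}H_{i,r},\qquad \|H_{i,r}\|\le Je^{-\kappa r},
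\]
with $H_{i,r}$ self-adjoint and supported in $B(i,r)$. It is \emph{stoquastic} if moreover the off-diagonal entries of each $H_{i,r}$ are non-positive. Its \emph{gap} is the difference between its two lowest eigenvalues, counted with multiplicity.

\begin{theo}\label{main}
Fix an integer $M\ge1$. There exist an integer $q\ge2$ and constants $J,\kappa,K,c>0$ such that the following holds for every large even $n$, with $L:=Mn/2$. The torus $\Lambda=\ZZ_{2L}\times\ZZ_n$ carries a non-negative state $\psi$, with at most $(q^2)!$ letters per site, such that:
\begin{itemize}
\item[(a)] $\psi$ is the unique ground state of a $(J,\kappa)$-local Hamiltonian whose gap is at least $1/2$.
\item[(b)] For all disjoint non-empty sets $A,C\subset\Lambda$,
\[
I(A:C)\ \le\ K|A|^2e^{-c\,\mathrm{dist}(A,C)}.
\]
\item[(c)] The rings $\Lambda_0:=\{0\}\times\ZZ_n$ and $\Lambda_L:=\{L\}\times\ZZ_n$ have $q$ letters per site, and
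\[
\MIE(\Lambda_0:\Lambda_L)=n\log q,\qquad \MIE(\{i\}:\Lambda_L)=\log q\quad(i\in\Lambda_0).
\]
Furthermore, $(L-1)n/2$ of the sites $v$ satisfy $\delta(\{v\},B(v,r))=1-q^{-2}$ for all $r<L/2$.
\item[(d)] If $\psi$ is a ground state of a stoquastic $(J',\kappa')$-local Hamiltonian, the gap of the latter is at most $4J'|\Lambda|e^{-\kappa'L/2}/(1-e^{-\kappa'})$.
\end{itemize}
\end{theo}

The distance between the two rings is $M$ times their diameter. By (b) and Pinsker's inequality, all connected correlations decay exponentially, whereas the entanglement in (c) is as large as the dimensions allow. So the proposal of \cite{Lin} fails even in its qualitative form. The last assertion of (c) shows that Hastings' conjecture cannot be extended from zero correlation length to gapped ground states of this class. By (d), a gapped ground state can be free of signs in a basis where none of its gapped quasi-local Hamiltonians is.

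\medskip
The situation changes when the correlations vanish exactly. A state has \emph{zero correlation length}, with range $\ell$, if $\rho_{A\cup C}=\rho_A\otimes\rho_C$ whenever $\mathrm{dist}(A,C)>\ell$. States prepared from product states by local circuits of bounded depth are of this kind.

\begin{theo}\label{zero}
Let $\psi$ be a non-negative state on $\Lambda=\ZZ_n^d$, with at most $D$ letters per site and with zero correlation length of range $\ell$. For every integer $a\ge0$, there is a constant $K$, depending only on $d,D,\ell$ and $a$, such that
\[
\forall\ r>a,\qquad \frac1{|\Lambda|}\sum_{i\in\Lambda}\delta\big(B(i,a),B(i,r)\big)\ \le\ \frac K{\sqrt r}.
\]
\end{theo}

In other words, $\psi$ has energy at most $K/\sqrt r$ per site for the sum of the stoquastic projectors $1-\Pi_{B(i,a),B(i,r)}$. It also follows that, for most $i$, measurements create little entanglement between $B(i,a)$ and any region outside $B(i,r)$; see \eqref{Fano}. For translation-invariant states, the bound holds at every site. We know of no earlier result of this type for $d\ge2$.

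Theorem \ref{zero} does not prove Hastings' conjecture in full. His one-dimensional estimate decays faster than any power of the distance, while ours is polynomial and averaged over the sites. Theorem \ref{main} also leaves two cases open: Hamiltonians of strictly finite range, and pairs of regions which are both of bounded size.

\medskip
Section \ref{rep} defines the state of Theorem \ref{main}, proves (c) and (d), and represents the state through a Markov chain with an absorbing configuration. In Section \ref{dual}, a mixing estimate for this chain leads to (b) and (a). Theorem \ref{zero} is deduced in Section \ref{zcl} from a Feynman--Kac inequality, which an example shows to be sharp.

\section{Probabilistic representation of a circuit state}\label{rep}

The state will be the uniform superposition of all the reversible classical circuits of a given shape, together with their inputs and outputs. The intermediate values of the computation are not recorded.

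\medskip
Let $q\ge2$, $Q:=q^2$ and $\Sigma:=\{0,\dots,q-1\}$, and assume $n\ge4$. There are $n$ wires, indexed by $\ZZ_n$, each carrying a letter of $\Sigma$. The sites of $\Lambda$ are of four kinds.
\begin{itemize}
\item The site $(0,j)$ holds the input $a_j\in\Sigma$ of wire $j$.
\item For $1\le t\le L-1$ and $j\equiv t\pmod 2$, the site $v=(t,j)$ is a \emph{gate}. It holds a permutation $g_v$ of $\Sigma^2$, applied to the wires $j$ and $j+1$ at time $t$.
\item The site $(L,j)$ holds the output $b_j\in\Sigma$ of wire $j$.
\item The other sites have a one-letter alphabet and play no role.
\end{itemize}
A family $g=(g_v)$ defines a bijection $F_g$ of $\Sigma^n$. Let $\mu$ be the uniform probability on the triples $(a,g,b)$ such that $b=F_g(a)$, and let $\psi:=\sqrt\mu$. Each of the pairs $(a,g)$ and $(g,b)$ is uniformly distributed, so
\begin{equation}\label{unif}
\mu_B\hbox{ is uniform whenever $B$ is disjoint from $\Lambda_0$ or from $\Lambda_L$.}
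\end{equation}
This covers all the balls of radius $r<L/2$.

\pf{Proof of Theorem \ref{main} (c) and (d)}
When the gates are measured with outcome $g$, the remaining state is $q^{-n/2}\sum_a|a\ra|F_g(a)\ra$, which is maximally entangled. If the inputs other than $i$ are measured too, $q$ terms remain, with distinct letters at $i$ and distinct outputs. This gives the two values of $\MIE$.

Let $v$ be a gate. All the other sites together determine the pair $u$ entering $v$, by running the circuit forward from $a$, and the pair $w$ leaving $v$, by running it backward from $b$. Given these sites, $g_v$ is uniform on $\{g_v:g_v(u)=w\}$, which contains a proportion $1/Q$ of the permutations. Given only the other sites of $B(v,r)$, it is uniform on all the permutations, by \eqref{unif}. Hence \eqref{delta} equals $1-1/Q$.

For (d), let $H'=\sum H'_{i,r}$ be the Hamiltonian and let $\Omega$ be the constant state. For $r<L/2$, relations \eqref{CS} and \eqref{unif} and the signs of the entries give $\la\Omega,H'_{i,r}\Omega\ra\le\la\psi,H'_{i,r}\psi\ra$. The norms of the other terms add up to at most $\eta:=J'|\Lambda|e^{-\kappa'L/2}/(1-e^{-\kappa'})$. Since $\la\Omega,\psi\ra^2=q^{-n}$, the gap $\gamma$ satisfies
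\[
(1-q^{-n})\gamma\ \le\ \la\Omega,H'\Omega\ra-\la\psi,H'\psi\ra\ \le\ 2\eta,
\]
and so $\gamma\le4\eta$.
\epf

The correlations of $\psi$ are best seen in another basis. For $0\le t\le L-1$, call \emph{edge} $e=(t,j)$ the portion of wire $j$ between the layers $t$ and $t+1$. It joins two sites, its \emph{ends}. When computing distances, we place it at the point $(t,j)$, which is within distance $1$ of both ends.

Give the edges random labels $k_e\in\Sigma$, as follows. The labels at $t=0$ are independent and uniform. A gate receiving the labels $(0,0)$ emits $(0,0)$. Any other gate $v$ emits $\xi_v$, where the $\xi_v$ are independent and uniform on $\Sigma^2\setminus\{(0,0)\}$. Denoting this transition matrix on $\Sigma^2$ by $p$, the law of the labels is
\begin{equation}\label{P}
P(k)\ =\ q^{-n}\prod_{v\ \mathrm{gate}}p(k_v^{\mathrm{in}},k_v^{\mathrm{out}}).
\end{equation}
The successive layers form a Markov chain for which the zero layer is absorbing. As $p$ is doubly stochastic, each layer is uniform on $\Sigma^n$.

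Attach a copy of $\mathbb C^\Sigma$ to each end of each edge. Fix a real orthonormal basis $(f_k)_{k\in\Sigma}$ of this space, with $f_0$ constant.

\begin{pro}\label{repr}
There are isometries $W_v$, from the tensor product of the copies attached to the site $v$ into the space of this site, such that
\[
\psi\ =\ \Big(\bigotimes_vW_v\Big)\sum_k\sqrt{P(k)}\ \bigotimes_e\big(f_{k_e}\otimes f_{k_e}\big).
\]
\end{pro}

\pf{Proof}
At the inputs and outputs, let $R_v$ and $W_v$ be the identity. At a gate, define
\[
\forall\ u,w\in\Sigma^2,\qquad R_v|u,w\ra\ :=\ (Q!)^{-1/2}\sum_{g_v:\ g_v(u)=w}|g_v\ra.
\]
Summing over the values carried by the edges, we have
\[
\psi\ =\ q^{-n/2}\Big(\bigotimes_vR_v\Big)\bigotimes_e\Big(\sum_{\sigma\in\Sigma}|\sigma\ra\otimes|\sigma\ra\Big),
\]
and each of the last sums equals $\sum_kf_k\otimes f_k$.

The entry of $R_v^*R_v$ at $(u,w),(u',w')$ is the probability that a uniform permutation sends $u$ to $w$ and $u'$ to $w'$. It is $1/Q$ if $u=u'$ and $w=w'$, it is $1/(Q(Q-1))$ if $u\ne u'$ and $w\ne w'$, and it is $0$ otherwise. Let $E$ be the $Q\times Q$ matrix with all entries $1/Q$, which is the projector on $f_0\otimes f_0$. Comparing entries gives
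\[
R_v^*R_v\ =\ E\otimes E+\frac1{Q-1}(1-E)\otimes(1-E).
\]
This operator is diagonal in the product basis built from the $f_k$, with eigenvalues $p(k_v^{\mathrm{in}},k_v^{\mathrm{out}})$. It remains to write the polar decomposition $R_v=W_v(R_v^*R_v)^{1/2}$, in which $W_v$ can be extended to an isometry because $Q!\ge Q^2$.
\epf

Up to on-site isometries, $\psi$ is therefore the coherent version of the Markov field $P$, a type of state studied in \cite{VWPC}. It is the Markov property of $P$ that will be used below; $\mu$ has none.

\section{Duality and spectral arguments}\label{dual}

Both remaining assertions of Theorem \ref{main} come from one mixing estimate for $P$. Its proof uses a dual process of intervals. The same biased walk of the endpoints governs operator spreading in random unitary circuits, see Nahum, Vijay and Haah \cite{NVH} and von Keyserlingk, Rakovszky, Pollmann and Sondhi \cite{KRPS}.

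For a set $A$ of edges, let $A_s$ be the set of edges within distance $s$ of $A$. Let $\partial A$ be the set of edges outside $A$ sharing a gate with an edge of $A$, so that $\partial A\subset A_1$.

\begin{lem}\label{mix}
There are $K_0,c_0>0$, depending only on $M$, such that for every set $A$ of edges and every integer $s\ge0$,
\[
\EE\big\|P(k_A\in\cdot\mid k_{A_s^c})-P(k_A\in\cdot)\big\|_{\mathrm{tv}}\ \le\ K_0|A|e^{-c_0s}.
\]
\end{lem}

\pf{Proof}
Let $1\le m\le n/2$ and $e=(t,j)$. If $t<m$, put $k'_e:=k_e$. Otherwise, restart the chain at time $t-m$ from labels which are all non-zero, keep the same $\xi_v$, and call $k'_e$ the label obtained at $e$. In both cases, $k'_e$ is a function of the $\xi_v$ and initial labels located within distance $m$ of $e$. We first show that
\begin{equation}\label{coupl}
\PP[k'_e\ne k_e]\ \le\ (8/9)^m.
\end{equation}
Assume $t\ge m$. By induction on time, every non-zero label of the original chain after time $t-m$ has the same value in the restarted chain. Hence
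\[
\PP[k'_e\ne k_e]\ =\ \PP[k_e=0]-\PP[k'_e=0].
\]

For $U\subset\ZZ_n$, let $Z_t(U)$ be the indicator that the labels of the wires of $U$ all vanish at time $t$. Both outputs of a gate vanish if and only if both inputs do. A specified output vanishes with conditional probability
\[
\frac1{q+1}+\frac q{q+1}\un_{\{\hbox{\scriptsize both inputs vanish}\}}.
\]
Thus the conditional expectation of $Z_t(U)$ given the layer $t-1$ is the average of $Z_{t-1}(U')$ over the following random set $U'$. For each gate of layer $t$ with exactly one wire in $U$, independently, add its other wire with probability $q/(q+1)$, and otherwise remove the wire which is in $U$. Iterating from $U_0:=\{j\}$ gives sets $U_1,\dots,U_m$ such that
\[
\PP[k_e=0]=\EE[q^{-|U_m|}],\qquad \PP[k'_e=0]=\PP[U_m=\emptyset].
\]
For $1\le l<m$, the set $U_l$ is either empty or an interval of at most $2l\le n-2$ wires, made of whole gates of layer $t-l+1$. In the second case exactly two gates of layer $t-l$ have one wire in $U_l$. So $|U_{l+1}|-|U_l|$ is the sum of two independent signs $\epsilon$, each with $\EE[q^{-\epsilon/2}]=2\sqrt q/(q+1)$. Since $|U_1|$ is $2$ with probability $q/(q+1)$ and $0$ otherwise,
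\[
\PP[k'_e\ne k_e]\ \le\ \EE\big[q^{-|U_m|/2}\un_{U_m\ne\emptyset}\big]\ \le\ \frac1{q+1}\Big(\frac{4q}{(q+1)^2}\Big)^{m-1},
\]
which implies \eqref{coupl} for all $q\ge2$.

We turn to the stated bound. There is nothing to prove if $A_s^c$ is empty, so assume $s<L$. Enlarging $K_0$, assume also that $m:=\lfloor s/(2M)\rfloor\ge1$; note that $m\le n/4$. By \eqref{P}, the conditional law of $k_A$ given $k_{A_s^c}$ depends only on the labels of $\Gamma:=\partial(A_s)$. The quantity to be bounded is therefore the distance between the law of $(k_A,k_\Gamma)$ and the product of its marginals. Now $\mathrm{dist}(A,\Gamma)>2m$, so $k'_A$ and $k'_\Gamma$ are independent. By \eqref{coupl}, that distance is at most
\[
2(|A|+|\Gamma|)(8/9)^m\ \le\ 2|A|\big(1+(2s+3)^2\big)(8/9)^m.
\]
\epf

\pf{Proof of Theorem \ref{main} (b)}
Since $I(A:C)\le2|A|\log(Q!)$, we can assume that $s:=\mathrm{dist}(A,C)-3\ge0$. Let $A'$ and $C'$ be the sets of edges having exactly one end in $A$ and in $C$ respectively. Their other ends lie outside $A\cup C$, and $\mathrm{dist}(A',C')>s$.

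The isometries of Proposition \ref{repr} do not change entropies, so we remove them. The labels of $A'\cup C'$ are then copied outside $A\cup C$. Once they are fixed, $P$ factorizes over $A$, $C$ and the rest. It follows that
\[
\rho_{A\cup C}\ =\ \sum_{y,y'}P(k_{A'}=y,\,k_{C'}=y')\ |\alpha_y\ra\la\alpha_y|\otimes|\alpha'_{y'}\ra\la\alpha'_{y'}|.
\]
The families $(\alpha_y)$ and $(\alpha'_{y'})$ are orthonormal, because these labels are also copied inside $A$ and $C$. Thus $I(A:C)=I(k_{A'};k_{C'})$.

By Fano's inequality, two laws on $N$ points at total variation distance $\beta$ have entropies differing by at most $\beta\log N+2\sqrt\beta$. Apply this to the law of $k_{A'}$ and to its conditional law given $k_{C'}$. By Lemma \ref{mix}, the mean of $\beta$ is at most $4K_0|A|e^{-c_0s}$, while $\log N\le4|A|\log q$. Jensen's inequality gives (b).
\epf

For (a), we need the stability of the gap of a product Hamiltonian. The following statement is a special case of Theorem 1 of Bravyi, Hastings and Michalakis \cite{BHM}.

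\begin{pro}\label{stab}
Put one qubit on each site $i$ of $\ZZ_N^2$, and let $z_i$ be the projector on its state $|1\ra$. For every $\kappa>0$, there are $J_0>0$ and $N_0$ such that, if $N\ge N_0$ and $V$ is $(J_0,\kappa)$-local, then $\sum_iz_i+V$ has gap at least $1/2$.
\end{pro}

To reduce our state to qubits, let $z_e:=\un_{k_e=0}$, let $\pi$ be the law of $z=(z_e)$, and set $\chi:=\sqrt\pi$. Since $P(k)$ depends on $k$ only through $z$, the sum in Proposition \ref{repr} is the image of $\chi$ under the product over the edges of the isometry
\[
\iota:\qquad |1\ra\mapsto f_0\otimes f_0,\qquad |0\ra\mapsto(q-1)^{-1/2}\sum_{k\ne0}f_k\otimes f_k.
\]
The law $\pi$ is the product of the factors of \eqref{P} and of $\prod_e(q-1)^{1-z_e}$, so it is a Markov field with the same boundaries $\partial$. The vector $z_e\chi$ has norm $q^{-1/2}$. The next lemma produces it from $\chi$ by a quasi-local operator of small norm.

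\begin{lem}\label{small}
There are $K_1,c_1>0$, depending only on $M$, and for each edge $e$ a finite family of operators $(G_{e,m})_{m\ge0}$, such that $G_{e,m}$ is supported within distance $3^{m+1}+1$ of $e$ and
\[
\|G_{e,m}\|\ \le\ K_1q^{-1/4}e^{-c_13^m},\qquad\quad z_e\chi\ =\ \sum_mG_{e,m}\chi.
\]
\end{lem}

\pf{Proof}
Let $D_m$ be the set of edges within distance $3^m$ of $e$. Define decreasing events by $\mathcal E_0:=\{z_e=1\}$ and
\[
p_m:=\pi(\mathcal E_m\mid z_{D_{m+1}^c}),\qquad \mathcal E_{m+1}:=\mathcal E_m\cap\{p_m>2\pi(\mathcal E_m)\}.
\]
By induction and the Markov property, $\mathcal E_m$ depends only on the edges within distance $3^m+1$ of $e$, and $p_m$ is a function of $z_{\partial D_{m+1}}$. We take $p_m=0$ on boundary configurations of probability zero. As soon as $D_{m+1}$ contains all the edges, $p_m=\pi(\mathcal E_m)$ and $\mathcal E_{m+1}$ is empty.

We have $\pi(\mathcal E_m)\le\pi(\mathcal E_0)=1/q$. Moreover, Lemma \ref{mix} applied to the edges within distance $3^m+1$ of $e$, with $s=3^m$, gives
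\begin{align*}
\pi(\mathcal E_{m+1})\ &=\ \EE\big[p_m\un_{p_m>2\pi(\mathcal E_m)}\big]\\
&\le\ 2\,\EE|p_m-\pi(\mathcal E_m)|\\
&\le\ 2K_0(2\cdot3^m+3)^2e^{-c_03^m}.
\end{align*}

Let $\Pi_m$ be the projector which reads $z_{\partial D_{m+1}}$ and projects the qubits of $D_{m+1}$ on the square root of their conditional law. The Markov property says that $\Pi_m\chi=\chi$. Put
\[
G_{e,m}\ :=\ \un_{\mathcal E_m\setminus\mathcal E_{m+1}}\Pi_m.
\]
Then $\sum_mG_{e,m}\chi=\un_{\mathcal E_0}\chi=z_e\chi$. The operator $G_{e,m}$ is block diagonal with respect to $z_{\partial D_{m+1}}$. A block vanishes if $p_m>2\pi(\mathcal E_m)$, and has squared norm $p_m$ otherwise. Hence $\|G_{e,m}\|^2\le2\pi(\mathcal E_m)$. We conclude by taking the geometric mean of the two bounds on $\pi(\mathcal E_m)$.
\epf

\pf{Proof of Theorem \ref{main} (a)}
Set $T_e:=z_e-\sum_mG_{e,m}$ and $\widetilde H:=\sum_eT_e^*T_e$. Then $\widetilde H\ge0$ and $\widetilde H\chi=0$. Expanding, we get $\widetilde H=\sum_ez_e+\sum_{e,m}V_{e,m}$, where
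\[
V_{e,m}\ :=\ -z_eG_{e,m}-G_{e,m}^*z_e+\sum_{\max(l,l')=m}G_{e,l}^*G_{e,l'}.
\]
This operator is self-adjoint and supported within distance $3^{m+1}+1$ of $e$. Its norm is at most $K_2q^{-1/4}e^{-c_13^m}$, with $K_2$ depending only on $M$.

Move the qubit of the edge $(t,j)$ to the site $(t,Mj)$ of $\ZZ_{2L}^2$. This multiplies distances by at most $M$. At every other site $i$, add a free qubit with Hamiltonian $z_i$. The perturbation $\sum V_{e,m}$ is then $(K_3q^{-1/4},\kappa_0)$-local, where $K_3$ and $\kappa_0>0$ depend only on $M$. We now fix $q$ so large that $K_3q^{-1/4}\le J_0$ in Proposition \ref{stab}. For large $n$, the kernel of $\widetilde H$ is spanned by $\chi$ and its gap is at least $1/2$.

It remains to return to the sites of $\Lambda$. Let $G$ be an operator on the qubits of a specified set of edges. Put
\[
\widehat G\ :=\ W(\iota G\iota^*\otimes1)W^*,
\]
where $\iota$ is applied to each edge of the set, $W$ is the product of the $W_v$ over the ends of these edges, and $1$ acts on the other copies of $\mathbb C^\Sigma$ attached to these ends. Let $P_e$ be the projector obtained in this way from the identity of the qubit $e$.

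The $P_e$ commute with one another and with every $\widehat G$. Indeed, both products $P_e\widehat G$ and $\widehat GP_e$ vanish on the orthogonal complement of the range of the product of the $W_v$ involved. On that range, the two operators act on distinct tensor factors if $e$ is not in the set, and both products equal $\widehat G$ if it is. Define
\[
H\ :=\ \sum_e(1-P_e)+\sum_e\Big(\widehat z_e-\sum_m\widehat G_{e,m}\Big)^*\Big(\widehat z_e-\sum_m\widehat G_{e,m}\Big).
\]
Grouping the terms as before shows that $H$ is $(J,\kappa)$-local, with constants independent of $n$. The common range of the $P_e$ is the image of the qubit space under $(\bigotimes_vW_v)(\bigotimes_e\iota)$. There, $H$ is unitarily equivalent to $\widetilde H$, and $\chi$ corresponds to $\psi$. The orthogonal complement is invariant and $H\ge1$ on it. This proves (a).
\epf

\section{States with zero correlation length}\label{zcl}

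We now take a general non-negative state $\psi$ and compare it with $\sqrt{\mu_B}$, the state on $B$ obtained by forgetting the exterior classically. The first lemma detects non-local ratios through a local observable. Let $N_A$ be the number of configurations of $A$, and let $E_A$ be the projector on the constant vector of $A$. For $A\subset B$, put
\[
\Delta(A,B)\ :=\ \la\sqrt{\mu_B},E_A\sqrt{\mu_B}\ra-\la\psi,E_A\psi\ra.
\]

\begin{lem}\label{detect}
If $A\subset B\subset B'$, then $\delta(A,B')\le N_A\Delta(A,B)$.
\end{lem}

\pf{Proof}
Write $\lambda:=\mu(x_A=\cdot\mid x_{A^c})$ and $\bar\lambda:=\EE[\lambda\mid x_{B'\setminus A}]$. For two configurations $y,y'$ of $A$, the random variable
\[
\Theta(y,y')\ :=\ \sqrt{\bar\lambda(y)\bar\lambda(y')}-\EE\big[\sqrt{\lambda(y)\lambda(y')}\ \big|\ x_{B'\setminus A}\big]
\]
is non-negative, by the Cauchy--Schwarz inequality. From \eqref{delta},
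\[
\delta(A,B')\ =\ \EE\sum_{y,y'}\sqrt{\bar\lambda(y)\bar\lambda(y')}\,\Theta(y,y')\ \le\ \EE\sum_{y,y'}\Theta(y,y')\ =\ N_A\Delta(A,B').
\]
Finally, \eqref{CS} applied to the state $\sqrt{\mu_{B'}}$ gives $\Delta(A,B')\le\Delta(A,B)$.
\epf

The second lemma bounds the mean of an observable in $\sqrt{\mu_B}$ by an exponential moment in $\psi$. Its proof is a variant of the change of measure behind the Donsker--Varadhan formula for a principal eigenvalue \cite{DV}.

\begin{lem}\label{FK}
Let $h$ be a symmetric matrix with non-negative entries, indexed by the configurations of $B$. Then
\[
\la\sqrt{\mu_B},h\sqrt{\mu_B}\ra\ \le\ I(x_B;x_{B^c})+\log\la\psi,e^h\psi\ra.
\]
\end{lem}

\pf{Proof}
Put $\varphi:=\sqrt{\mu_B}$. On the support of $\varphi$, consider the potential $V:=h\varphi/\varphi$ and the Markov generator $\mathcal L$ with jump rates $h(x,x')\varphi(x')/\varphi(x)$. It is reversible for $\mu_B$, and the restriction of $h$ to this support is $\varphi(\mathcal L+V)\varphi^{-1}$.

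Let $(X_0,Y)$ be distributed as $(x_B,x_{B^c})$. Let $X$ evolve according to $\mathcal L$, independently of $Y$ given $X_0$. Denote by $\nu$ the law of $(X_{1/2},Y)$, whose first marginal is $\mu_B$. Restricting $h$ to the support of $\varphi$ can only decrease the entries of $e^{h/2}$, so the Feynman--Kac formula gives
\begin{align*}
\la\psi,e^{h/2}\sqrt\nu\ra\ &\ge\ \sum_y\EE\Big[\sqrt{\mu(y\mid X_0)}\ e^{\int_0^{1/2}V(X_t)\,dt}\sqrt{\nu(y\mid X_{1/2})}\Big]\\
&=\ \EE\left[e^{\int_0^{1/2}V(X_t)\,dt}\sqrt{\frac{\nu(Y\mid X_{1/2})}{\mu(Y\mid X_0)}}\ \right].
\end{align*}
By Jensen's inequality and stationarity, the logarithm of the last expectation is at least
\[
\tfrac12\la\varphi,h\varphi\ra-\tfrac12\big(S(Y\mid X_{1/2})-S(Y\mid X_0)\big)\ \ge\ \tfrac12\la\varphi,h\varphi\ra-\tfrac12I(X_0;Y).
\]
On the other hand, $\la\psi,e^{h/2}\sqrt\nu\ra\le\la\psi,e^h\psi\ra^{1/2}$.
\epf

\pf{Proof of Theorem \ref{zero}}
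If $r\ge n/2$, then $B(i,r)=\Lambda$ and all the terms vanish. Since $\delta\le1$, we can also assume that $u:=\lfloor r/2\rfloor\ge2a+1$. Fix a site $o$ and let $B:=B(o,u)$. The constants below depend only on $d,D,\ell$ and $a$.

We begin with the usual area law (compare \cite{WVHC}). Let $B^\circ$ be the set of sites at distance more than $\ell$ from $B^c$. Zero correlation length and the purity of $\psi$ give
\[
S(\rho_{B^\circ})+S(\rho_{B^c})\ =\ S(\rho_{B^\circ\cup B^c})\ =\ S(\rho_{B\setminus B^\circ}).
\]
Measurement does not increase mutual information, so
\[
\mathcal I\ :=\ I(x_B;x_{B^c})\ \le\ 2S(\rho_{B^c})\ \le\ 2|B\setminus B^\circ|\log D\ \le\ K'r^{d-1}.
\]

Let $\mathcal G$ be the set of points of $(2a+\ell+1)\ZZ^d$ of $\ell^\infty$ norm at most $u-a$. Its cardinality $m$ is at least $c'r^d$. The balls $A_y:=B(o+y,a)$, for $y\in\mathcal G$, are at mutual distances larger than $\ell$ and satisfy $A_y\subset B\subset B(o+y,r)$. For $t>0$, take $h:=t\sum_yE_{A_y}$ and write $p_y:=\la\psi,E_{A_y}\psi\ra$. The reduced state on $\bigcup_yA_y$ is a product, so Hoeffding's lemma gives
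\[
\log\la\psi,e^h\psi\ra\ =\ \sum_y\log\big(1+(e^t-1)p_y\big)\ \le\ t\sum_yp_y+\frac{mt^2}8.
\]
By Lemma \ref{FK}, $\sum_y\Delta(A_y,B)\le\mathcal I/t+mt/8$. Optimizing in $t$ and applying Lemma \ref{detect}, we obtain
\[
\frac1m\sum_{y\in\mathcal G}\delta\big(B(o+y,a),B(o+y,r)\big)\ \le\ D^{(2a+1)^d}\sqrt{\frac{\mathcal I}{2m}}\ \le\ \frac K{\sqrt r}.
\]
Averaging over $o\in\Lambda$ ends the proof.
\epf

Let us translate this into a bound on entanglement. Let $A\subset B$ and $C\subset B^c$. By concavity of the entropy, $\MIE(A:C)$ is at most the mean entropy of $A$ after measuring only $B\setminus A$. By the definition of $\delta$, the largest eigenvalue of the resulting state of $A$ has mean at least $1-\delta(A,B)$. Fano's and Jensen's inequalities give
\begin{equation}\label{Fano}
\MIE(A:C)\ \le\ \delta(A,B)\log N_A+2\sqrt{\delta(A,B)}.
\end{equation}

We end by locating the step of this argument which fails for the state of Theorem \ref{main}.

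\begin{exa}\rm
Take the state of Section \ref{rep} and $B:=\Lambda\setminus\Lambda_L$. Then $\mu_B$ is uniform and $I(x_B;x_{B^c})=n\log q$, in agreement with the area law. Apply Lemma \ref{FK} to $h=t\sum_vE_{\{v\}}$, the sum being over the gates, and let $t$ go to infinity. We find
\[
\Big\la\psi,\prod_vE_{\{v\}}\,\psi\Big\ra\ \ge\ q^{-n}.
\]
This is an equality: since $E_{\{v\}}R_v=R_v(E\otimes E)$, the left side is the probability that the chain of labels starts in its absorbing configuration. So Lemma \ref{FK} is sharp. Here a deviation of volume order in $\sum_vE_{\{v\}}$ has a cost proportional only to the length of the boundary. Exponential decay of correlations allows such a deviation, and zero correlation length does not.
\end{exa}

\end{document}
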